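\documentclass[prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Extended holographic R\'enyi entropy and hyperbolic black holes with arbitrary scalar hair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the extended holographic R\'enyi entropy $S_{q,b}$ for Einstein gravity coupled to any number of scalars with an arbitrary potential, in every boundary dimension $d\ge3$. We determine exactly which values of temperature, entropy and mass a static homogeneous hyperbolic black hole with scalar hair can have. At fixed temperature, hair always lowers the entropy and the mass and raises the dimension of the twist operator, and it never violates the reverse isoperimetric inequality. If the equilibrium free energy is continuous and the state at $q=b=1$ is the vacuum, then $S_{q,b}$ is independent of the potential for $qb\le1$, and hair is confined to a single region $qb>n_c\ge1$. The inequalities for $S_{1,b}$ known in one exactly solvable model are strengthened and proved for all potentials. The entropy and volume bounds also hold for charged hair.
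\end{abstract}

\maketitle

\section{Introduction}

Holography~\cite{Maldacena,RT} turns questions about entanglement in a conformal field theory (CFT) into questions about anti-de Sitter (AdS) geometry. The entanglement of a region $A$ with reduced density matrix $\rho_A$ is measured by the R\'enyi entropies
\begin{equation}
S_q=\frac{1}{1-q}\log\mathrm{Tr}\,\rho_A^q ,
\end{equation}
which tend to the entanglement entropy $S_{EE}$ as $q\to1$. For a ball of radius $L_0$ in the vacuum, $\rho_A$ is conformally equivalent to a thermal state on $\mathbb{H}^{d-1}$ at $T_0=1/(2\pi L_0)$. Then $S_q$ follows from the free energy $F$ of a hyperbolic black hole~\cite{CHM,HMSY},
\begin{equation}
\label{eq:renyi}
\Big(1-\frac1q\Big)S_q=\frac{F(T_0/q)-F(T_0)}{T_0}.
\end{equation}

In extended thermodynamics the AdS radius $L$ defines a pressure $p=d(d-1)/(16\pi G_NL^2)$, with a conjugate volume $V$~\cite{KRT}. Johnson~\cite{Johnson} used the Gibbs free energy $G(p,T)$ to define
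\begin{equation}
\label{eq:def}
S_{q,b}=\frac{G(b^2p_0,T_0/q)-G(p_0,T_0)}{T_0\,D},\qquad
D=1-\frac1q+\frac{d-1}{2}(b^2-1),
\end{equation}
where $p_0$ is the pressure at $L=L_0$. Svesko~\cite{Svesko} added charge and raised the question of how scalar condensation affects these quantities.

Hyperbolic black holes can develop scalar hair at low temperature~\cite{Dias}. The resulting transitions of $S_q$ have been found numerically~\cite{BMM,FHL} and from exact solutions~\cite{BaiRen}. Sun~\cite{Sun} computed $S_{q,b}$, the twist operator dimension and an extended capacity of entanglement for a one-parameter family of potentials in AdS$_4$, and obtained three inequalities for $S_{1,b}$. Recently Yu~\cite{Yu} interpreted homogeneous hairy solutions as conformal twist defects, and found in a probe model in AdS$_5$ that the condensate raises the twist operator dimension. These calculations all start from a chosen potential.

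Results that hold for general potentials are known for other horizons. For planar branes with neutral scalars, Kusuki and Tang~\cite{KT} showed that the entropy at fixed temperature is at most the Schwarzschild-AdS value. For spherical horizons in AdS$_4$, Hao and Yu~\cite{HaoYu} showed that positive energy prevents neutral hair from lowering the free energy. Related inequalities for asymptotically Schwarzschild-AdS black holes are studied in~\cite{XY,LLY}. Feng and L\"u~\cite{FengLu} derived the reverse isoperimetric inequality~\cite{CGKP} for static black holes by assuming a horizon formula for $V$, which they tested on exact solutions.

In this paper we treat hyperbolic black holes with an arbitrary potential, in any $d\ge3$ and with full backreaction. The main result is the pair of inequalities~\eqref{eq:main} together with its converse, which determine the possible values of $(T,S,M)$ completely. The first of the two inequalities is the hyperbolic counterpart of the bound in~\cite{KT}. The second controls the mass and gives a sharp lower bound on the twist operator dimension. We deduce the reverse isoperimetric inequality without assuming a formula for $V$, and we find the shape of the hairy region in the $(q,b)$ plane. As in~\cite{BaiRen,Sun}, all solutions are static and homogeneous on $\mathbb{H}^{d-1}$.

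Section~\ref{sec:thermo} derives the extended thermodynamics, and Section~\ref{sec:compare} proves the main inequalities and their converse. Sections~\ref{sec:renyi}, \ref{sec:twist} and~\ref{sec:cap} apply them to $S_{q,b}$, to twist operators and to the capacity of entanglement. Charge is included in Section~\ref{sec:charge}, and we conclude in Section~\ref{sec:concl}.

\section{Extended thermodynamics with arbitrary scalar hair}
\label{sec:thermo}

We take $d\ge3$ and the action
\begin{equation}
\label{eq:action}
I=\frac{1}{16\pi G_N}\int d^{d+1}x\sqrt{-g}\Big[\mathcal R-\frac12\gamma_{IJ}(\phi)\,\partial\phi^I\!\cdot\partial\phi^J-U(\phi)\Big].
\end{equation}
The field-space metric $\gamma_{IJ}$ is positive definite, and $\phi=0$ is a critical point with $U(0)=-d(d-1)/L^2$. Nothing is assumed about the shape of $U$ away from this point. As in~\cite{Sun}, the pressure is varied with $L^2U$ and $\gamma_{IJ}$ fixed. We set $16\pi G_N=V_\Sigma=1$, where $V_\Sigma$ is the regulated volume of $\mathbb{H}^{d-1}$. Inequalities between extensive quantities thus refer to the coefficient of $V_\Sigma$.

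The black holes have $\phi=\phi(u)$ and
\begin{equation}
ds^2=-f(u)\,dt^2+\frac{du^2}{f(u)}+r(u)^2d\Sigma_{d-1}^2 .
\end{equation}
They are smooth on and outside a horizon at $u_h$, with $r_h=r(u_h)>0$. With a dot for $d/du$, we have $\dot r\to1$ and $f/r^2\to1/L^2$ at infinity, and
\begin{equation}
T=\frac{\dot f(u_h)}{4\pi}>0,\qquad S=4\pi r_h^{d-1}.
\end{equation}
The scalars obey source-free conformal boundary conditions. In normal coordinates at $\phi=0$ we allow two types.

(i) Standard quantization: $\phi=\phi_ar^{-d/2}+o(r^{-d/2})$, where $\phi_a$ is nonzero only for fields at the Breitenlohner-Freedman bound.

(ii) Alternative quantization: the fields have a common dimension $\Delta$ with $\max\{d/4,(d-2)/2\}<\Delta<d/2$, the potential is quadratic up to $O(\phi^4)$, and
\begin{equation}
\phi=\phi_ar^{-\Delta}+\phi_br^{\Delta-d}+o(r^{\Delta-d}),\qquad \phi_b=\partial W/\partial\phi_a ,
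\end{equation}
with $W$ homogeneous of degree $d/\Delta$. The model of~\cite{Sun} is of this type, with $d=3$ and $\Delta=1$.

As usual, these expansions may be differentiated with respect to $r$ and to the parameters of the solution. In both cases $\phi=O(r^{-\Delta})$ with $2\Delta>d-2$, if we put $\Delta=d/2$ in case~(i).

The three independent Einstein equations are
\begin{align}
(d-1)\ddot r&=-\tfrac12\,r|\dot\phi|^2, \label{eq:e1}\\
\dot\Pi&=2(d-2)r^{d-3},\qquad \Pi\equiv r^{d+1}\frac{d}{du}\frac{f}{r^2}, \label{eq:e2}\\
\frac{U}{d-1}&=-\frac{d-2}{r^2}-r^{1-d}\frac{d}{du}\big(r^{d-2}f\dot r\big). \label{eq:e3}
\end{align}
By eq.~\eqref{eq:e1}, $\dot r$ decreases to $1$, so we may use $r$ as the radial coordinate. Let a prime denote $d/dr$ and put $w=1/\dot r$. Then
\begin{equation}
\label{eq:w}
\frac{w'}{w}=\frac{r|\phi'|^2}{2(d-1)},\qquad 0<w\le1,\qquad 1-w=O(r^{-2\Delta}),
\end{equation}
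and $w\equiv1$ exactly when there is no hair. At the horizon $\Pi=TS$. Integrating eq.~\eqref{eq:e2} twice gives
\begin{equation}
\label{eq:sum}
\Pi(r)=TS+2(d-2)\int_{r_h}^r w(s)s^{d-3}ds,\qquad
\frac{1}{L^2}=\int_{r_h}^\infty\frac{\Pi\,w}{r^{d+1}}\,dr .
\end{equation}

We now define a second radius $R\ge r_h$ by the convergent integral
\begin{equation}
\label{eq:R}
R^{d-2}=r_h^{d-2}+(d-2)\int_{r_h}^\infty(1-w)\,r^{d-3}dr .
\end{equation}
The mass, Gibbs free energy and thermodynamic volume are then
\begin{equation}
\label{eq:MGV}
\begin{gathered}
M=\frac{d-1}{d}\big(TS-2R^{d-2}\big),\qquad
G=-\frac1d\big(TS+2(d-1)R^{d-2}\big),\\
V=\frac{L^2}{d^2}\big(TS+(d-2)R^{d-2}\big).
\end{gathered}
\end{equation}
The first formula extends the planar relation $M=\frac{d-1}{d}TS$~\cite{LLP}. We derive it by the Hamiltonian method, used for scalar hair in~\cite{LPW}.

Put $g=f/w^2$. Eqs.~\eqref{eq:e3} and~\eqref{eq:w} combine into the constraint
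\begin{equation}
\label{eq:con}
(d-1)\big[r^{d-2}(g+1)\big]'+r^{d-1}\big(\tfrac12g|\phi'|^2+U\big)=0 .
\end{equation}
Vary it at fixed $r$ and $L$, multiply by $w$, and use eq.~\eqref{eq:w} and the scalar field equation. The result is $K'=0$, where
\begin{equation}
K=-w\big[(d-1)r^{d-2}\delta g+r^{d-1}g\,\phi'\!\cdot\delta\phi\big].
\end{equation}
This is the surface term in the variation of the Hamiltonian, so its value at infinity is the variation of the mass. At the horizon $\delta g=-g'\delta r_h$ and $wg'=4\pi T$, which gives $K=T\delta S$. Now consider
\begin{equation}
\label{eq:calM}
\mathcal M(r)\equiv\frac{d-1}{d}\Big(\frac{\Pi}{w}-2r^{d-2}\Big)
=-(d-1)r^{d-2}(g+1)+\frac{r^d}{d}\big(\tfrac12g|\phi'|^2-U\big),
\end{equation}
where the second form follows from eqs.~\eqref{eq:w} and~\eqref{eq:con}. By eqs.~\eqref{eq:w}--\eqref{eq:R}, the first form tends at infinity to the $M$ of eq.~\eqref{eq:MGV}. The second form gives
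\begin{equation}
\delta\mathcal M-\frac Kw=\frac{r^d}{d}\,\delta\big(\tfrac12g|\phi'|^2-U\big)+r^{d-1}g\,\phi'\!\cdot\delta\phi .
\end{equation}
At large $r$ we may replace $g$ by $r^2/L^2$ and keep only the terms quadratic in $\phi$. The errors are $o(1)$; in case~(ii) they are $O(r^{d-2-2\Delta})+O(r^{d-4\Delta})$. In case~(i) the two terms on the right tend to $\pm d\,\phi_a\!\cdot\delta\phi_a/(2L^2)$ and cancel. In case~(ii) their divergent parts cancel, leaving
\begin{equation}
\frac{d-2\Delta}{dL^2}\big[\Delta\,\phi_a\!\cdot\delta\phi_b-(d-\Delta)\phi_b\!\cdot\delta\phi_a\big]
=\frac{d-2\Delta}{dL^2}\,\delta\big(\Delta\,\phi_a\!\cdot\phi_b-d\,W\big),
\end{equation}
which vanishes by homogeneity. This step uses only the asymptotic form of the fields. Hence $M$ is the Hamiltonian mass, normalized to vanish for the hairless black hole with $r_h=L$, and $\delta M=T\delta S$.

Rescaling all lengths, including $L$, by a factor $\lambda$ maps solutions to solutions and preserves the boundary conditions. It multiplies $(M,S,p)$ by $(\lambda^{d-2},\lambda^{d-1},\lambda^{-2})$. With $dM=TdS+Vdp$ and $G=M-TS$, this gives the Smarr relation
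\begin{equation}
\label{eq:smarr}
2pV=TS-(d-2)G ,
\end{equation}
and the rest of eq.~\eqref{eq:MGV} follows.

As a check, take the solution of~\cite{BaiRen,Sun} with parameter $\alpha$, at $L=1$, and write $y=u_h^{(1+\alpha^2)/(1-3\alpha^2)}$. For $d=3$ we have $R=u_h+\lim_{u\to\infty}(r-u)$, so
\begin{equation}
R=u_h\frac{1+\alpha^2y^2}{1+\alpha^2},\qquad
TS=u_h\frac{(3-\alpha^2)y^2-1+3\alpha^2}{1+\alpha^2}.
\end{equation}
Eq.~\eqref{eq:MGV} then gives $G=-u_h(1+y^2)$ and $V=u_h(y^2+\alpha^2)/[3(1+\alpha^2)]$, in agreement with~\cite{Sun}.

\section{Comparison with the black hole without hair}
\label{sec:compare}

For a hairless black hole of radius $r$, the values of $TS$ and $M$ are
\begin{equation}
P(r)=\frac{d\,r^d}{L^2}-(d-2)r^{d-2},\qquad E(r)=\frac{d-1}{d}\big[P(r)-2r^{d-2}\big].
\end{equation}
A bar will denote the hairless value at the same $T$ and $p$. We will show that every black hole of Section~\ref{sec:thermo}, whether stable or not, satisfies
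\begin{equation}
\label{eq:main}
P(r_h)\le TS\le P(R),
\end{equation}
and consequently
\begin{equation}
\label{eq:cor}
S\le\bar S,\qquad M\le\bar M,\qquad \frac{r_h^d}{d}\le V\le\frac{R^d}{d}.
\end{equation}
All of these inequalities are strict when there is hair. The lower bound on $V$ is the reverse isoperimetric inequality.

We will also prove the converse. Take any $T>0$, $S>0$ and $M$ such that the radii $r_h$ and $R>0$, defined by $S=4\pi r_h^{d-1}$ and eq.~\eqref{eq:MGV}, satisfy~\eqref{eq:main} strictly. Then some single-scalar theory has a hairy black hole with these values of $T$, $S$ and $M$.

First, consider the left inequality in~\eqref{eq:main}. For a given value of $TS$, denote the last integral in eq.~\eqref{eq:sum} by $J[w]$. It increases with $w$, because $\Pi$ is positive and increases with $w$. Therefore
\begin{equation}
\label{eq:J1}
\frac1{L^2}=J[w]\le J[1]=j(r_h),\qquad j(r)\equiv\frac{TS}{d\,r^d}+\frac{d-2}{d\,r^2},
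\end{equation}
which is $P(r_h)\le TS$. Equality requires $w\equiv1$.

Next, for the right inequality, introduce a new radial variable $\sigma$ by
\begin{equation}
\sigma^{d-2}=r^{d-2}+(d-2)\int_r^\infty\big(1-w(s)\big)s^{d-3}ds .
\end{equation}
It satisfies $\sigma\ge r$, $\sigma(r_h)=R$ and $\sigma^{d-3}d\sigma=wr^{d-3}dr$. Hence $\Pi=TS+2(\sigma^{d-2}-R^{d-2})$, and
\begin{equation}
\frac1{L^2}=\int_R^\infty\frac{\Pi\,\sigma^{d-3}}{r^{2d-2}}\,d\sigma
\ge\int_R^\infty\frac{\Pi}{\sigma^{d+1}}\,d\sigma=j(R).
\end{equation}
This is $TS\le P(R)$. Equality requires $\sigma\equiv r$, that is, $w\equiv1$.

We turn to~\eqref{eq:cor}. The function $P(r)/r^{d-1}$ is increasing and equals $4\pi T$ at the hairless radius $\bar r$. The left inequality in~\eqref{eq:main} therefore gives $r_h\le\bar r$, or $S\le\bar S$. Since $E'=(d-1)P/r$, both $P$ and $E$ are increasing on the half-line where $P>0$. Let $r_*$ be the unique solution of $P(r_*)=TS$. Then~\eqref{eq:main} says that $r_h\le r_*\le R$, and $TS\le T\bar S$ says that $r_*\le\bar r$. It follows that
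\begin{equation}
M=\frac{d-1}{d}\big[P(r_*)-2R^{d-2}\big]\le E(r_*)\le E(\bar r)=\bar M .
\end{equation}
In the same way, $V=L^2[P(r_*)+(d-2)R^{d-2}]/d^2$ lies between $r_*^d/d$ and $R^d/d$. This proves~\eqref{eq:cor}.

Finally, we prove the converse. We construct a suitable $w$ and then reconstruct the potential from the geometry, a standard device (see, e.g.,~\cite{CMS}). The strict inequalities imply $R>r_h$ and $j(R)<L^{-2}<j(r_h)$. For $0<\eta\le1$, let $w_\eta=1-\eta$ on $[r_h,r_\eta)$ and $w_\eta=1$ beyond, where
\begin{equation}
\eta\,\big(r_\eta^{d-2}-r_h^{d-2}\big)=R^{d-2}-r_h^{d-2}.
\end{equation}
Each $w_\eta$ gives the prescribed $R$ in eq.~\eqref{eq:R}. Moreover, $J[w_\eta]$ tends to $j(r_h)$ as $\eta\to0$ and to $j(R)$ as $\eta\to1$.

Fix any $\Delta>d/2$, or $\Delta=1$ if $d=3$. Call $w$ admissible if it is smooth, satisfies $0<w<1$ and $w'>0$, gives the prescribed $R$, and has $1-w$ proportional to $r^{-2\Delta}$ at large $r$. The admissible functions form a convex set. Every $w_\eta$ with $\eta<1$ is a limit of admissible functions in the norm $\int|\delta w|\,r^{d-3}dr$. To see this, smooth the step, add a small slope and tail, and multiply $1-w$ by a factor close to one to restore $R$. The functional $J$ is continuous in this norm. Thus there are admissible functions with $J$ on either side of $L^{-2}$, and a convex combination of them has $J=L^{-2}$.

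For this $w$, define $f=r^2\int_{r_h}^r\Pi w\,s^{-d-1}ds$, and define a strictly decreasing $\phi$ by eq.~\eqref{eq:w} with $\phi(\infty)=0$. Eq.~\eqref{eq:e3} then defines $U$ as a smooth function of $\phi\in(0,\phi(r_h)]$. All the Einstein equations hold. Since $\phi'\ne0$, the Bianchi identity gives the scalar equation $dU/d\phi=\Box\phi$.

At large $r$ we have $\phi\propto r^{-\Delta}[1+O(r^{-2\Delta})]$ and $f/r^2=L^{-2}+O(r^{-2})$, with error terms that can be differentiated. It follows that $U$ is twice continuously differentiable at $\phi=0$, where it has a critical point with value $-d(d-1)/L^2$ and mass squared $\Delta(\Delta-d)/L^2$. Outside the range of the solution, $U$ can be extended at will. For $\Delta>d/2$ the solution is of type~(i). For $d=3$ and $\Delta=1$, all the functions involved are analytic in $1/r$ and $\Box\phi=-2\phi/L^2+O(r^{-3})$. In that case $U$ is analytic at $\phi=0$ with no cubic term, and the solution is of type~(ii) with $W=0$. This completes the proof. In particular, no relation among $T$, $S$ and $M$ stronger than~\eqref{eq:main} holds for all potentials.

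\section{Extended R\'enyi entropies for a general potential}
\label{sec:renyi}

Let $F(T)=G(p_0,T)$ and $n=qb$. We take the state at $q=b=1$ to be the vacuum, so that $F(T_0)=-T_0S_{EE}$ with $S_{EE}=4\pi L_0^{d-1}$. The scaling symmetry gives $G(b^2p_0,T_0/q)=b^{2-d}F(T_0/n)$. From eqs.~\eqref{eq:renyi}, \eqref{eq:def} and~\eqref{eq:MGV} we obtain
\begin{align}
D\,S_{q,b}&=\big(1-b^{2-d}\big)S_{EE}+b^{2-d}\Big(1-\frac1n\Big)S_n \label{eq:red}\\
&=S_{EE}\Big[1-\frac{b^{2-d}}{d}\Big(\frac{x^{d-1}}{n}+(d-1)X^{d-2}\Big)\Big], \label{eq:Sqb}
\end{align}
where $x=r_h/L$ and $X=R/L$ belong to the solution with $2\pi LT=1/n$. Thus $S_{q,b}$ is determined by $S_{EE}$ and the ordinary R\'enyi entropy of index $qb$. Without hair,
\begin{equation}
x=X=\bar x=\frac{1+\sqrt{1+d(d-2)n^2}}{d\,n},\qquad
\bar S_{q,b}=\frac{S_{EE}}{D}\Big[1-\frac{b^{2-d}}{2}\,\bar x^{d-2}(1+\bar x^2)\Big],
\end{equation}
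which is the result of~\cite{Johnson}. The example in Section~\ref{sec:thermo} reproduces the result of~\cite{Sun}. The bound $S\le\bar S$ says that every hairy solution gives a smaller refined R\'enyi entropy~\cite{Dong} than the hairless one.

To discuss phase transitions we must say which solution is used at each temperature. On an interval of temperatures containing $T_0$, we assume the following.

(A) $F$ is continuous and is given piecewise by smooth families of the black holes above, with isolated transition temperatures.

(B) $F\le\bar F$.

(C) $F$ is concave. That is, the heat capacity $C=T\,dS/dT$ is nonnegative, and $S$ can only jump upward as $T$ increases.

Condition (B) holds when the solution of lowest free energy is chosen, as in~\cite{BaiRen,Sun}. Continuity and concavity hold whenever $F$ is the free energy of a canonical ensemble.

Define $\delta(n)=[\bar F(T_0/n)-F(T_0/n)]/T_0$. By (A), the first law and~\eqref{eq:cor},
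\begin{equation}
\label{eq:delta}
D\,\big(\bar S_{q,b}-S_{q,b}\big)=b^{2-d}\delta(qb),\qquad
\frac{d\delta}{dn}=\frac{\bar S(T_0/n)-S(T_0/n)}{n^2}\ge0 .
\end{equation}
The derivative is strictly positive wherever the solution has hair. Now $\delta(1)=0$, and $\delta\ge0$ by (B). Since $\delta$ is nondecreasing, there is an $n_c\in[1,\infty]$ such that $\delta=0$ for $n\le n_c$ and $\delta>0$ for $n>n_c$. In other words,
\begin{equation}
\label{eq:phase}
S_{q,b}=\bar S_{q,b}\quad\text{for } qb\le n_c,\qquad
D\,S_{q,b}<D\,\bar S_{q,b}\quad\text{for } qb>n_c .
\end{equation}

No choice of potential can therefore change $S_{q,b}$ for $qb\le1$. For $qb>n_c$ the solution is always hairy. There may be further transitions between hairy phases, but there is none back to the hairless phase. The boundary of the hairless phase is the hyperbola $qb=n_c$, or, with $G_N$ restored, $p=\pi d(d-1)n_c^2T^2/(4G_N)$. If hair already dominates at $T_0$, as can happen in alternative quantization~\cite{BMM}, the monotonicity of $\delta$ still gives a single threshold, but $n_c\ge1$ no longer follows.

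The transitions found in~\cite{BaiRen,Sun} have $n_c=1$, so the bound on $n_c$ is attained. For $1/\sqrt3<\alpha<\sqrt3$ with $\alpha\ne1$, the hairy branch used there ends at an index $n_m>1$, and the free energy jumps back to $\bar F$. Condition (A) then holds only up to $n_m$. Eq.~\eqref{eq:delta} shows that no additional regular homogeneous branches could turn this jump into a continuous return to $\bar F$.

We now prove three inequalities:
\begin{align}
\frac{\partial}{\partial b}\big[D\,S_{q,b}\big]&>0, \label{eq:i1}\\
\frac{\partial^2}{\partial b^2}\big[D\,S_{q,b}\big]&<-\frac{d-1}{b}\,\frac{\partial}{\partial b}\big[D\,S_{q,b}\big], \label{eq:i2}\\
\frac{\partial S_{1,b}}{\partial b}&<0. \label{eq:i3}
\end{align}
For $d=3$ and $q=1$ they imply the three inequalities of~\cite{Sun}, in which the right-hand side of~\eqref{eq:i2} is replaced by zero.

First, eqs.~\eqref{eq:def} and~\eqref{eq:smarr} and the scaling symmetry give
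\begin{equation}
\label{eq:psi}
T_0\,b\,\frac{\partial}{\partial b}\big[D\,S_{q,b}\big]=2pV=b^{2-d}\,\Psi(T_0/qb),\qquad
\Psi(T)\equiv TS(T)-(d-2)F(T).
\end{equation}
Since $V>0$ by~\eqref{eq:cor}, inequality~\eqref{eq:i1} holds on every branch.

Next, $d\Psi/dT=(d-1)S+C>0$ by (C), and $\Psi$ jumps upward at a first-order transition. Hence $b^{d-1}\partial_b[D\,S_{q,b}]$ is a strictly decreasing function of $b$, also across transitions. This proves~\eqref{eq:i2}. Equivalently, the isothermal compressibility obeys
\begin{equation}
p\,\kappa_T=\frac d2+\frac{T\,[(d-1)S+C]}{4pV}>\frac d2 .
\end{equation}
In~\cite{Sun}, concavity was reduced to the condition $p\kappa_T\ge1/2$, which was then checked in the model. The constant $d/2$ is optimal, since the hairless black hole approaches it as $T\to0$.

Finally, $S_{1,b}$ is a positive constant times the mean of $V(p,T_0)$ over pressures between $p_0$ and $b^2p_0$~\cite{Johnson,Sun}. By eq.~\eqref{eq:psi}, $V\propto b^{-d}\Psi(T_0/b)$ is strictly decreasing, and~\eqref{eq:i3} follows. This last inequality is stated only for $q=1$ because $S_{q,b}$ otherwise has a pole at $D=0$~\cite{Johnson}.

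\section{Holographic bounds for twist operators}
\label{sec:twist}

The conformal dimension of the twist operator is fixed by the mass of the black hole~\cite{HMSY,Johnson}. Using eq.~\eqref{eq:MGV}, we find
\begin{equation}
h_q^{(b)}=-\frac{2\pi qL_0}{d-1}\,M(b^2p_0,T_0/q)=\frac{b^{1-d}S_{EE}}{d}\big(nX^{d-2}-x^{d-1}\big).
\end{equation}
The inequality $M\le\bar M$ now gives, with $G_N$ restored,
\begin{equation}
\label{eq:h}
h_q^{(b)}\ \ge\ \bar h_q^{(b)}=\frac{q\,b^{2-d}L_0^{d-1}}{8G_N}\,\bar x^{d-2}\big(1-\bar x^2\big)
\end{equation}
for all $q,b>0$, with equality only in the absence of hair.

This bound holds for each solution separately and uses none of (A)--(C). The distinction matters on noncompact $\mathbb{H}^{d-1}$, where the homogeneous solution that is realized depends on the conditions at the entangling surface and need not have the lowest free energy~\cite{BMM,Yu}. Eq.~\eqref{eq:h} shows that the increase of $h_q$ found in the probe model of~\cite{Yu} occurs for every potential, with full backreaction.

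The twist operator also limits how much the hair can change the entropy. Write $h_n=h_n^{(1)}$. Then $F=M-TS$ gives $n\,\delta(n)=(d-1)(h_n-\bar h_n)-(\bar S-S)$. Together with $S\le\bar S$ and (B), this yields
\begin{equation}
0\le qD\,\big(\bar S_{q,b}-S_{q,b}\big)\le(d-1)\big(h_q^{(b)}-\bar h_q^{(b)}\big).
\end{equation}

\section{Bounds on the extended capacity of entanglement}
\label{sec:cap}

The capacity of entanglement is the variance of the modular Hamiltonian~\cite{dBJK}. Sun~\cite{Sun} extended it to $b\ne1$ and identified it with the heat capacity at constant pressure. In general dimension, the definition and the scaling symmetry give
\begin{equation}
C_E(q,b)=-q^2\partial_q^2\big[qD\,S_{q,b}\big]=b^{1-d}\,C(T_0/qb).
\end{equation}
Assume (A) and (B). For $qb<n_c$, eq.~\eqref{eq:phase} shows that the capacity has the hairless value
\begin{equation}
\bar C_E(q,b)=(d-1)\,b^{1-d}S_{EE}\,\bar x^{d-1}\,\frac{d\,\bar x^2-d+2}{d\,\bar x^2+d-2}
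\end{equation}
for every potential. In particular, $C_E(q,1)\to S_{EE}$ as $q\to1$ from below, as in pure Einstein gravity~\cite{dBJK}.

For $qb>n_c$ we integrate $C=T\,dS/dT$, counting latent heats, including any at $n_c$, as delta functions in $C$. The result is
\begin{equation}
\int_{n_c/b}^{q}\big[C_E(q',b)-\bar C_E(q',b)\big]\frac{dq'}{q'}=b^{1-d}\big[\bar S(T_0/qb)-S(T_0/qb)\big]>0 .
\end{equation}
Thus hair increases the capacity on average over every interval that starts at the transition, however far it extends into the hairy phase.

\section{Charged black holes with scalar hair}
\label{sec:charge}

We now add $-\frac14F_{\mu\nu}F^{\mu\nu}$ to the Lagrangian in eq.~\eqref{eq:action} and replace $\partial_\mu\phi^I$ by $\partial_\mu\phi^I-A_\mu\xi^I(\phi)$. Here $\xi$ generates a symmetry of the scalar theory, vanishes at $\phi=0$ and scales as $1/L$. This covers neutral scalars as well as the hyperbolic superconductors of~\cite{BHMM}. The gauge field is $A(r)dt$, with $A(r_h)=0$ and a real chemical potential $A(\infty)=\mu\ge0$. We will show that
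\begin{equation}
\label{eq:ch}
S\le\bar S(T,\mu),\qquad V\ge\frac{r_h^d}{d},
\end{equation}
where the bar now refers to the Reissner-Nordstr\"om-AdS black hole. Equality again holds only without hair.

Put $Y=|\xi|^2$ and $Q(r)=r^{d-1}A'/w$. The field equations give
\begin{equation}
\label{eq:cheom}
\begin{gathered}
Q'=\frac{w\,r^{d-1}YA}{f},\qquad
\frac{w'}{w}=\frac{r}{2(d-1)}\Big(|\phi'|^2+\frac{w^2YA^2}{f^2}\Big),\\
\Pi=TS+AQ+2(d-2)\int_{r_h}^r w\,s^{d-3}ds .
\end{gathered}
\end{equation}
As before, $w$ is nondecreasing and $1-w=O(r^{-2\Delta})$. The flux $Q$ tends to a finite charge $Q_\infty$.

The left-hand side of eq.~\eqref{eq:con} gains the terms $Q^2/(2r^{d-1})+r^{d-1}YA^2/(2f)$, and the conserved variation becomes $K-A\,\delta Q$. The new terms in the second form of eq.~\eqref{eq:calM} are $O(r^{2-d})+O(r^{d-2-2\Delta})$ and vanish at infinity. The argument of Section~\ref{sec:thermo} therefore gives $\delta M=T\delta S+\mu\,\delta Q_\infty$. Eq.~\eqref{eq:smarr} holds with $G=M-TS-\mu Q_\infty$, and we find
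\begin{equation}
\label{eq:chV}
\begin{aligned}
M&=\frac{d-1}{d}\big(TS+\mu Q_\infty-2R^{d-2}\big),\\
V&=\frac{L^2}{d^2}\Big[TS+(d-2)R^{d-2}+\frac{d-2}{2(d-1)}\,\mu Q_\infty\Big].
\end{aligned}
\end{equation}

The product $AQ$ vanishes at the horizon and is nondecreasing by eq.~\eqref{eq:cheom}. Hence $A^2$ is nondecreasing, so $A$, $Q$ and $Q'$ are all nonnegative. In terms of the variable $v=1-(r_h/r)^{d-2}\in[0,1)$, the slope
\begin{equation}
\frac{dA}{dv}=\frac{wQ}{(d-2)r_h^{d-2}}
\end{equation}
is then nondecreasing, so $A$ is a convex function of $v$. It lies below its chord, and its final slope is at least that of the chord:
\begin{equation}
\label{eq:convex}
0\le A\le\mu v,\qquad Q_\infty\ge(d-2)\,\mu\,r_h^{d-2}.
\end{equation}
The new contribution to the last integral in eq.~\eqref{eq:sum} is therefore
\begin{equation}
\int_{r_h}^\infty\frac{AA'}{r^2}\,dr=\int_{r_h}^\infty\frac{A^2}{r^3}\,dr
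\le\mu^2\int_{r_h}^\infty\frac{v^2}{r^3}\,dr=\frac{(d-2)^2\mu^2}{2d(d-1)\,r_h^2}.
\end{equation}
Bounding the other terms as in eq.~\eqref{eq:J1}, we obtain
\begin{equation}
\label{eq:chT}
4\pi T\ge\frac{d\,r_h}{L^2}-\frac{1}{r_h}\Big[d-2+\frac{(d-2)^2\mu^2}{2(d-1)}\Big],
\end{equation}
with equality only if $w\equiv1$. The right-hand side is $4\pi$ times the Reissner-Nordstr\"om-AdS temperature, and it increases with $r_h$. This proves the first inequality in~\eqref{eq:ch}. For the second, insert eqs.~\eqref{eq:convex} and~\eqref{eq:chT} and $R\ge r_h$ into eq.~\eqref{eq:chV}. The terms in $\mu^2$ cancel, leaving $V\ge r_h^d/d$.

Suppose that (A) holds at fixed $\mu$. The charged R\'enyi entropy~\cite{Belin} is then the mean of $S(T,\mu)$ between $T_0/q$ and $T_0$, so
\begin{equation}
S_q(\mu)\le\bar S_q(\mu)
\end{equation}
for all $q$, even if the scalar has already condensed at $T_0$. In addition, $\bar G-G$ is a nonincreasing function of $T$. If (B) also holds, the hairy region of the $(q,b)$ plane at fixed $\mu$ is again of the form $qb>n_c(\mu)$. For homogeneous condensates, this gives the shape of the phase boundary in the problem raised in~\cite{Svesko}.

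\section{Conclusion}
\label{sec:concl}

We have expressed the extended thermodynamics and the extended R\'enyi entropy of a neutral hyperbolic black hole with arbitrary scalar hair in terms of its temperature and two radii, $r_h$ and $R$. The inequalities $P(r_h)<TS<P(R)$ are necessary and sufficient for a hairy solution to exist in some theory. They imply sharp bounds on the entropy, the mass, the thermodynamic volume and the twist operator dimension. Under the equilibrium conditions (A)--(C), hair cannot affect $S_{q,b}$ for $qb\le1$, the hairless phase never reappears, and the inequalities of~\cite{Sun} hold in a stronger form for every potential and every $d\ge3$.

The proofs use two-derivative gravity, homogeneity on $\mathbb{H}^{d-1}$ and, in the charged case, a constant gauge coupling and a real chemical potential. They do not cover inhomogeneous condensates or higher-derivative corrections. The value of $n_c$ and the order of the transition depend on the potential and must still be found model by model.

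\end{document}
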